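\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\it Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\hH}{\widehat H}
\newcommand{\End}{{\rm End}}
\newcommand{\la}{\lambda}

\begin{document}

\title{The Jantzen-Seitz problem for all parabolic subalgebras
of Hecke algebras of type $G(r,d,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the simple modules that stay irreducible on a parabolic
subalgebra, for the Hecke algebras of all the groups $G(r,d,n)$ with
$n\ge3$. This includes types $A$, $B$ and $D$. The ground field is any
algebraically closed field, and $q\ne0,1$ is arbitrary. Besides
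Jantzen-Seitz modules and evaluation modules, the answer contains a few
cases in ranks 3 and 4 and infinite families at $q^2+1=0$ and $q^2-q+1=0$.
The main step is to find all simple modules of the type $A$ algebra $H_n$
that are not determined by their restriction to $H_{n-1}$.
\end{abstract}

\section{Introduction}

Jantzen and Seitz \cite{JS} and Kleshchev \cite{Kl} found the irreducible
modular representations of the symmetric group $\mathfrak S_n$ that are
irreducible on $\mathfrak S_{n-1}$. Foda, Leclerc, Okado, Thibon and Welsh
\cite{F1} proved that the same partitions answer the question for the
complex Hecke algebra $H_n$ at a root of unity, and related them to RSOS
models.

That theorem has since been extended to arbitrary fields \cite{Br}, to
Ariki-Koike algebras \cite{F2}, and to affine Hecke algebras \cite{GV,Gr}.
In type $D$ and characteristic different from 2, Hu \cite{Hu} described the
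socle of the restriction. In all these works the subalgebra is obtained by
deleting the last generator. For symmetric groups, on the other hand,
irreducible restrictions to general subgroups have been studied in depth
\cite{BK,KMT}. In particular, for $2\le k\le n-2$, the only module of
dimension greater than one that can be irreducible on
$\mathfrak S_k\times\mathfrak S_{n-k}$ is the basic spin module in
characteristic 2. For affine Hecke algebras, Barbasch and Moy \cite{BM}
studied irreducibility on the finite Hecke algebra in the setting of
$p$-adic groups, where $q$ is real.

The purpose of this paper is to solve the problem for every parabolic
subalgebra, throughout the infinite series $G(r,d,n)$ of complex reflection
groups. The result is Theorem~\ref{main}. The theorem of \cite{F1} concerns
one subalgebra in the case $r=d=1$.

The other subalgebras bring new phenomena. Deleting an interior generator
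makes every module of dimension greater than one reducible, except for
certain Ising modules when $q$ has order 4. A simple module of an
Ariki-Koike algebra is irreducible on $H_n$ only if it is an evaluation
module. For $d>1$ this last statement fails, and the exceptions include
infinite families when $q$ has order 4 or 6, and in characteristics 2 and 3.

These exceptions come from a question in type $A$: when can a simple
$H_n$-module and a different, possibly reducible, module have isomorphic
restrictions to $H_{n-1}$? Theorem~\ref{recon} gives the complete list. Its
proof uses rank two relations among Jucys-Murphy elements, in the spirit of
\cite{OV}, to show that one of these elements satisfies a cubic equation.

The exceptional families are themselves known. Over $\mathbb C$ they are
among Wenzl's representations \cite{We}, and they belong to the Clifford,
metaplectic and quaternionic representations of braid groups
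\cite{Jo,GJ,Ro}. What is new, to our knowledge, is the classification.

\section{Hecke algebras and their parabolic subalgebras}

Let $F$ be an algebraically closed field of characteristic $p\ge0$. Let
$q\in F\setminus\{0,1\}$ have multiplicative order $e\le\infty$, and put
$[2]=q+q^{-1}$. We assume $n\ge3$. All modules are finite-dimensional.

The algebra $H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid
relations and $(T_i-q)(T_i+1)=0$. For any $T$ satisfying this quadratic
relation we write $\bar T=T-(q-1)=qT^{-1}$. The {\it sign twist} is the
automorphism $T_i\mapsto-\bar T_i$. Conjugation by $g=T_1\cdots T_{n-1}$
sends $T_i$ to $T_{i+1}$. Hence, if two adjacent generators commute on a
module, then all the $T_i$ are equal on it.

We use two sets of Jucys-Murphy elements:
\[
L_1=1,\quad L_{i+1}=q^{-1}T_iL_iT_i,\qquad\qquad
Y_n=1,\quad Y_i=q^{-1}T_iY_{i+1}T_i .
\]
They are exchanged by the inner automorphism $T_i\mapsto T_{n-i}$ and
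inverted by the sign twist. The $Y_i$ commute with one another, and $Y_i$
commutes with $T_j$ for $j\neq i-1,i$. Symmetric polynomials in
$Y_i,\dots,Y_n$ are central in $\langle T_i,\dots,T_{n-1}\rangle$.

Suppose that $T$ satisfies the quadratic relation and that $x,y$ are
commuting units with $qy=TxT$. Then $x+y$ and $xy$ commute with $T$. With
$\Phi=yT-Ty$, one has
\begin{equation}\label{rank2}
Ty=xT+(q-1)y,\quad x\Phi=\Phi y,\quad y\Phi=\Phi x,\quad
\Phi^2=(qx-y)(qy-x).
\end{equation}
If moreover $T$ commutes with $x$ or with $y$, then
\begin{equation}\label{comm}
T^2=qy/x,\qquad T=\frac q{q-1}\,(y/x-1),\qquad (x-qy)(x-q^{-1}y)=0 .
\end{equation}

The simple $H_n$-modules $D^\la$ are labelled by the $e$-regular partitions
of $n$. The residue of the node $(i,j)$ is $q^{j-i}$. We need two standard
facts \cite{DJ,Ma}.
\begin{itemize}
\item Every joint eigenvalue of $(L_1,\dots,L_n)$ on an $H_n$-module is the
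residue sequence of a standard tableau. In particular $(L_2,L_3)$ takes only
the values $(q,q^2)$, $(q,q^{-1})$, $(q^{-1},q)$, $(q^{-1},q^{-2})$.
\item Fill $\la$ with $1,\dots,n$ down successive columns. Then $D^\la$
contains a non-zero {\it column vector}, on which $L_i$ acts by the residue
of $i$. On this vector $T_i$ acts by $q$ if $i,i+1$ share a row, and by $-1$
if they share a column.
\end{itemize}
By conjugation, $D^\la$ also contains a {\it reversed column vector}, on
which $Y_1,Y_2,\dots$ act by the residues of $n,n-1,\dots$

The affine Hecke algebra $\hH_n$ is generated by $H_n$ and a unit $X_1$,
which commutes with $T_2,\dots,T_{n-1}$ and satisfies
$X_1T_1X_1T_1=T_1X_1T_1X_1$. The elements $X_1$ and
$X_{i+1}=q^{-1}T_iX_iT_i$ commute, and their symmetric polynomials are
central. We regard $H_n$-modules as $\hH_n$-modules with $X_1=1$.

\begin{theorem}\label{GV}{\rm(\cite{GV,Gr}; see also
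\cite[Proposition 5.20]{CR})}
Let $L$ be a simple $\hH_n$-module, and $N$ a simple $\hH_{n-1}$-submodule
of $L$.

{\rm(i)} The algebra $\End_{\hH_{n-1}}(L)$ is generated by $X_n$.

{\rm(ii)} $N$ is isomorphic to a quotient of $L$.

{\rm(iii)} $L$ is determined up to isomorphism by $N$ and the scalar by
which $X_n$ acts on $N$.
\end{theorem}

We write $\varepsilon(L)$ for the dimension of the algebra in (i). If $L$ is
labelled by a partition or a Kleshchev multipartition, then $\varepsilon(L)$
is the number of its normal nodes \cite{Br,Ar2}. In particular
\cite{F1,Br}, $D^\la$ is irreducible on $H_{n-1}$ exactly when
$\la=(l_1^{a_1},\dots,l_s^{a_s})$ is a {\it Jantzen-Seitz partition}, which
means that $l_i-l_{i+1}+a_i+a_{i+1}\equiv0\pmod e$ for all $i<s$.

Grade $\hH_n$ by $\deg X_1=1$ and $\deg T_i=0$. For $d\ge1$, let
$\hH^{(d)}_n$ be the sum of the components of degree divisible by $d$. The
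elements $S_j=X_1^{-j}T_1X_1^j$ satisfy
\begin{equation}\label{dihedral}
S_{j+1}S_j=S_1S_0\qquad(j\in\mathbb Z),
\end{equation}
so $\hH_n^{(d)}$ is generated by $H_n$, $S_1$ and $X_1^{\pm d}$. The Hecke
algebra of $G(r,d,n)$ is the quotient of $\hH_n^{(d)}$ by a relation
$\prod_{i=1}^{r/d}(X_1^d-Q_i)=0$, with $Q_i\in F^\times$ \cite{Ar1}. The
case $d=1$ gives the Ariki-Koike algebras, including types $A$ and $B$. The
case $d=2$, $X_1^2=1$ gives type $D$. It is therefore enough to study
$\hH_n^{(d)}$.

Let $M$ be a simple $\hH_n^{(d)}$-module. Let $t$ be the least positive
integer such that conjugation by $X_1^t$ preserves its isomorphism class.
Then $t\mid d$. Since $F$ is algebraically closed, $M$ extends to
$\hH_n^{(t)}$, and the extension induces to a simple $\hH_n$-module
\[
L=M\oplus X_1M\oplus\dots\oplus X_1^{t-1}M,
\]
graded by $\mathbb Z/t$. We call $L$ a {\it lift} of $M$. It is unique up to
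multiplying $X_1$ by a $d$th root of unity, and every simple $\hH_n$-module
is a lift. This is Clifford theory for a cyclic group, and it holds in every
characteristic and every rank.

A {\it parabolic subalgebra} is one generated by some $\hH_j^{(d)}$ and some
of the $T_i$ with $i>j$, where $\hH_0^{(d)}=F$. The maximal ones are
\[
P_k=\hH_k^{(d)}\otimes\langle T_{k+1},\dots,T_{n-1}\rangle
\qquad(0\le k<n),
\]
corresponding to the subgroups $G(r,d,k)\times\mathfrak S_{n-k}$. Thus
$P_0=H_n$. The remaining classes of parabolic subgroups, such as the second
$A_{n-1}$ in $D_n$, are obtained by conjugating by powers of $X_1$. They
need no separate treatment.

\section{Ising modules and evaluation modules}

Suppose first that $e=4$, so that $q^2=-1$ and $p\ne2$. Then $u_i=-T_i^2$ is
an involution and $T_i=\frac{q-1}2(1-qu_i)$. Changing the sign of $u_i$
replaces $T_i$ by $-\bar T_i$.

\begin{lemma}\label{anti}
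Let $q^2=-1$ and $u^2=u'^2=1$. Then $1-qu'$ satisfies the braid relation
with both $1-qu$ and $1+qu$ if and only if $uu'=-u'u$.
\end{lemma}

\Proof The braid relation with $1-qu$ expands to $u-uu'u=u'-u'uu'$. Adding
the same relation for $-u$ gives $uu'u=-u'$. The converse is immediate. \eop

Let $C[a,b]$ be the algebra generated by involutions $u_a,\dots,u_b$, where
adjacent generators anticommute and the others commute. It is semisimple. If
there are $m$ generators, its simple modules have dimension
$2^{\lfloor m/2\rfloor}$. For even $m$ there is one simple module. For odd
$m$ there are two, distinguished by the sign of $u_au_{a+2}\cdots u_b$.

Call a simple $\hH_n$-module an {\it Ising module} if $e=4$ and one pair of
adjacent $u_i$ anticommutes on it. Then every such pair does. Call a simple
$\hH_n^{(d)}$-module Ising if its lift is.

\begin{lemma}\label{ising}
The Ising $\hH_n$-modules are the simple $C[1,n-1]$-modules with $X_1=c$ and
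the simple $C[0,n-1]$-modules with $X_1=cu_0$, where $c\in F^\times$.
\end{lemma}

\Proof These formulae satisfy the defining relations. Conversely, on an
Ising module put $K_\pm=(X_1\pm u_1X_1u_1)/2$. Both operators commute with
$u_2,\dots,u_{n-1}$. The operator $T_1X_1T_1$ commutes with $X_1$ and is a
non-zero multiple of $K_--qK_+u_1$. Conjugating by $u_2$, we see that $X_1$
also commutes with $K_-+qK_+u_1$. So $X_1$ commutes with $K_-$, $K_+u_1$ and
$K_+$, and $K_+$ is a scalar. If $K_+\neq0$, then $X_1$ commutes with $u_1$
and is a scalar. Otherwise $X_1$ anticommutes with $u_1$, and $X_1^2$ is a
scalar. \eop

Thus an Ising $\hH_n^{(d)}$-module $M$ is a simple $C[a,n-1]$-module, where
$a=1$ if $X_1^d$ is a scalar on $M$, and $a=0$ otherwise. For $k\ge1$ the
algebra $P_k$ acts through $C[a,k-1]\otimes C[k+1,n-1]$. Comparing
dimensions gives
\begin{equation}\label{parity}
M\text{ is irreducible on }P_k\iff k-a\text{ and }n-1-k\text{ are both even.}
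\end{equation}
In an Ising $H_n$-module $D^\la$, adjacent generators have no common
eigenvector. The column vector then shows that $\la_3=0$ and
$\la_1-\la_2\le2$. So for $n=2m$ the two Ising $H_n$-modules are $D^{(m,m)}$
and $D^{(m+1,m-1)}$.

Now let $q$ be arbitrary. An {\it evaluation module} is a simple
$H_n$-module, extended to $\hH_n$ by $X_1=c$ or by $X_1=cY_1^{-1}$, with
$c\in F^\times$. Since $gX_ng^{-1}=Y_1X_1$, these are the simple
$\hH_n$-modules on which $X_1$ or $X_n$ is a scalar.

\begin{proposition}\label{eval}
A simple $\hH_n$-module $L$ on which $X_1$ commutes with $Y_1$ is an
evaluation module.
\end{proposition}

\Proof Assume that $X_1$ is not a scalar. Put $K_1=X_1$ and
$K_{i+1}=T_iK_iT_i^{-1}$. By the braid relations, $T_i$ commutes with
$K_iK_{i+1}$, and with $K_j$ for $j\ne i,i+1$. So the subgroup of $GL(L)$
generated by the $K_j$ is normalised by the $T_i$. Let $\mathcal N$ be its
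linear span. We claim that $\mathcal N=\End_F(L)$.

By Clifford's theorem, $L$ is a semisimple $\mathcal N$-module whose
isotypic components are permuted transitively by the group generated by the
$T_i$. If $T_i$ moved the component containing a vector $v\ne0$, then
$T_i^2v=(q-1)T_iv+qv$ would lie in no single component. So there is only one
component, and $\mathcal N$ is a simple algebra.

The set $\{h\in\mathcal N:T_1h\in\mathcal N\}$ is a two-sided ideal of
$\mathcal N$. It contains $h=T_1^{-2}[X_1,T_1]$, because
\[
(q-1)h=T_1^{-2}X_1T_1^2-X_1,\qquad T_1h=T_1^{-1}X_1T_1-X_1 .
\]
We have $h\ne0$, since $X_1$ is not central. Hence $T_1\in\mathcal N$. By
conjugation all the $T_i$ lie in $\mathcal N$, which proves the claim.

The operator $W=Y_1X_1=gX_ng^{-1}$ commutes with $gT_ig^{-1}=T_{i+1}$ for
$i\le n-2$, and with $gX_1g^{-1}=K_2$. So it commutes with $K_2,\dots,K_n$.
By hypothesis it commutes with $K_1$. Therefore $W$ is a scalar, and so is
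$X_n$. \eop

\section{Modules not determined by their restriction}

Let $H'=\langle T_2,\dots,T_{n-1}\rangle$, a conjugate of $H_{n-1}$, and let
$D=D^\la$. A {\it substitute} on $D$ is an operator $S$ such that
$S,T_2,\dots,T_{n-1}$ satisfy the defining relations of $H_n$. We denote the
resulting module by $D_S$. Every $H_n$-module with the same restriction to
$H'$ as $D$ has this form. Call $S$, or the pair $(D,S)$, {\it exceptional}
if $D_S\not\cong D$. The sign twist acts on such pairs, replacing $S$ by
$-\bar S$.

\begin{theorem}\label{recon}
The exceptional pairs $(D^\la,S)$ are those in the following table, together
with the sign twists of rows {\rm(b)} and {\rm(d)}.
\[
\begin{array}{c|c|c|c|c|c}
 & n & q & \la & S & \tau\\ \hline
{\rm(a)} & 3 & e\ne3 & (2,1) & T_2 & 3\\
{\rm(b)} & 4 & e\ne2,4 & (3,1) & T_3 & 2\\
{\rm(c)} & 2m\ge4 & e=4 & (m,m),\ (m+1,m-1) & -\bar T_1 & 2\\
{\rm(d)} & 2m\ge6 & e=6\text{ or }(e,p)=(3,2) & (m+1,m-1)
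  & -Y_1Y_2^{-1}-q^{-1} & 2\\
{\rm(e)} & 3m\ge6 & e=6\text{ or }(e,p)=(2,3) & (m+1,m,m-1)
  & q^{-1}Y_2Y_1^{-1} & 3
\end{array}
\]
\end{theorem}

The number $\tau$ is used in Lemma~\ref{period}. The conditions on $q$ in
(d) and (e) say that $q^2-q+1=0$, with $q\ne-1$ in (d) and $p\ne2$ in (e).

\medskip
\Proof Write $T=T_1$, $y=Y_1$, $x=Y_2$, $w=Y_3$ and $\Phi=yT-Ty$. By
Theorem~\ref{GV}, $E=\End_{H'}(D)=F[y]$. Let $\pi$ be the minimal polynomial
of $y$. For a substitute $S$, the element $Y_1$ acts on $D_S$ as
$f=q^{-1}SxS$, and $f\in E$. If $D_S\cong D$ then $f=y$, because
$Y_1\cdots Y_n$ acts by the same scalar on both modules. In Steps 1--5 we
assume that $S$ is exceptional.

\medskip\noindent{\it Step 1: $f-y$ is invertible, and $S$ commutes with
$x$, $y$ and $f$.}

The sum and the product of the $Y_i$ are scalars on $D$. So $x+y$ and $xy$
lie in the image of $\langle T_3,\dots,T_{n-1}\rangle$, and they commute
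with $S$. So do $x+f$ and $xf$. Hence $S$ commutes with $f-y$ and $f/y$.

The generalised kernel of $f-y$ is therefore a submodule of $D_S$. Suppose
it contains a simple submodule $D'$. On a simple $H'$-submodule of $D'$,
both $f$ and $y$ act by scalars, and these scalars are equal.
Theorem~\ref{GV}(iii) gives $D'\cong D$. Then $D_S\cong D$ by dimension, a
contradiction.

So $f-y$ is invertible, and $y=(f-y)(f/y-1)^{-1}$ commutes with $S$. Hence
$f$ and $x$ do too. By (\ref{comm}),
\begin{equation}\label{S}
S^2=qf/x,\qquad S=\frac q{q-1}(f/x-1),\qquad x^2-[2]fx+f^2=0 .
\end{equation}
By induction on $i$, it follows that
\begin{equation}\label{res}
L_i\text{ acts on }D_S\text{ as }f/Y_i\qquad(i\ge2).
\end{equation}

\noindent{\it Step 2: $\deg\pi\le3$.}

Multiply the last relation of (\ref{S}) on the right by $\Phi$, and use
$x\Phi=\Phi y$. This shows that the linear map
\[
\phi\longmapsto[y,\phi]\,y^2-[2]f\,[y,\phi]\,y+f^2[y,\phi]
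\]
on $\End_F(D)$ kills $T$. It also kills $1$, and it commutes with left and
right multiplication by $H'$. Since $H_n=H'+H'TH'$ maps onto $\End_F(D)$,
the map is zero.

Now $E\otimes E=E[\xi]/(\pi(\xi))$ acts faithfully on $\End_F(D)$, with $E$
multiplying on the left and $\xi$ multiplying by $y$ on the right. Thus
\begin{equation}\label{cubic}
\pi(\xi)\ \text{ divides }\ (\xi-y)(\xi^2-[2]f\xi+f^2)\ \text{ in }E[\xi].
\end{equation}

\noindent{\it Step 3: $\deg\pi=1$.}

Here $y$ and $f$ are distinct scalars, and (\ref{comm}) applies to $T$. If
$x$ were a scalar, then $S$ and $T$ would be scalars, both equal to $T_2$.
So $x$ is not a scalar, and its quadratic equations in (\ref{comm}) and
(\ref{S}) coincide. This forces $f=-y$ and $[2]=0$, whence $S=-\bar T$.

By Lemma~\ref{anti}, $D$ is an Ising module. It is irreducible on $H'$,
since $T$ is a function of $x$. So $n$ is even by (\ref{parity}). This is
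row (c).

\medskip\noindent{\it Step 4: $\deg\pi=2$.}

Write $\pi(\xi)=(\xi-y)(\xi-y^*)$ with $y^*\in E$, so that $y+y^*$ and
$yy^*$ are scalars. By (\ref{cubic}),
\begin{equation}\label{ystar}
(y^*-qf)(y^*-q^{-1}f)=0 .
\end{equation}
The operator $\Theta=x-y^*$ differs from $x+y$ by a scalar, so it commutes
with $T$. Expanding $[\pi(y),T]=0$ gives $\Theta\Phi=0$. Also $\Phi\ne0$,
since $y$ is not a scalar.

If $n=3$, then $\Theta$ is a scalar, hence zero. Conversely, if $\Theta=0$,
then $S\in E$ commutes with $T_2$, so $S=T_2$. For $n\ge4$ this would make
$T_2$ commute with $T_3$ and give $\dim D=1$. So $\Theta=0$ leads to
row (a). From now on $n\ge4$ and $V=\Theta D\ne0$.

On $V$ we have $\Phi=0$, so (\ref{comm}) holds there. Subtracting
(\ref{ystar}) from the last relation of (\ref{S}) gives
$(x+y^*-[2]f)\Theta=0$. Hence $x=f^2/y^*$ on $V$.

Let $a$ be an eigenvalue of $y$ on $V$, and let $b$ be the other root of
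$\pi$. The corresponding eigenvalue of $f$ is $q^{\pm1}b$. After a sign
twist we may assume it is $qb$. Then $x$ has the corresponding eigenvalue
$q^2b$, which equals $q^{\pm1}a$ by (\ref{comm}). Step 1 gives $qb\ne a$. It
follows that
\[
a=q^3b,\qquad q\ne-1 .
\]
The two factors in (\ref{ystar}) now differ by a unit, so one of them
vanishes on each local factor of $E$. Therefore either $f=qy^*$, or $a\ne b$
and $f$ equals $qb$ on $D_a$ and $q^{-1}a=q^2b$ on $D_b$. Here $D_a$ and
$D_b$ are the eigenspaces of $y$.

Suppose the second alternative holds. By (\ref{S}), $x$ is diagonalisable.
So $D=V\oplus U\oplus U'$, where $(x,y)=(b,a)$ on $U$ and $(x,y)=(a,b)$ on
$U'$. The non-zero operator $\Phi$ kills $V$, exchanges $U$ and $U'$, and
commutes with $w$. Hence $w$ has a common eigenvalue on $U$ and $U'$. By
(\ref{res}), its eigenvalues lie in $\{q^{-1}b,q^2b\}$ on $U$, and in
$\{qb,q^4b\}$ on $U'$. So $e=5$.

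Then $\Phi$ is invertible on $U\oplus U'$ by (\ref{rank2}), so $q^{-1}b$ is
the only eigenvalue of $w$ on $U$. Consider the action of the semisimple
algebra $H_3$ on $D_a$ through $S$ and $T_2$. The residue sequence
$(1,q,q^{-1})$ does not occur, so neither does the two-dimensional simple
module. Thus $S=T_2$ on $D_a$. So $S$ commutes with $H'$ on $D_a$, and is a
scalar there. This contradicts (\ref{S}), since $x$ takes both values $b$
and $q^2b$ on $D_a$.

We conclude that $f=qy^*$. By (\ref{S}), $S$ is a function of $xy$, so it
commutes with $T$. Moreover $S-q=-q^2(q-1)^{-1}\Theta x^{-1}$, so
$V=(S-q)D$. On $V$ we have $x=q^2y^*$, and $x-qy=q(f-y)$ is invertible
there. By (\ref{comm}), $y=qx$ and $T=q$ on $V$. Putting $G=y-q^3y^*$, we
obtain
\begin{equation}\label{fork}
(T-q)(S-q)=0,\qquad G(S-q)=0 .
\end{equation}

If $Tv=T_2v=-v$, then $Sv=qv$ by (\ref{fork}), and the braid relation
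between $S$ and $T_2$ gives $v=0$. The column vector shows that $\la_3=0$.

If $\la_1-\la_2\ge3$, then on the reversed column vector we have
$x=q^{-1}y$ and $w=q^{-2}y$. There $f=q^{\pm1}x$ and $f\ne y$, so $f=w$. By
(\ref{res}), $(L_2,L_3)$ takes the value $(q^{-1},1)$ on $D_S$, which is
impossible. So $\la_1-\la_2\le2$.

Suppose $G\ne0$. Then $S$ acts as $q$ on the non-zero submodule $GD$ of
$D_S$, and hence so do $T_2,\dots,T_{n-1}$. Thus $D$ is a quotient of the
permutation module $M^{(n-1,1)}$. So $\la=(n-1,1)$, and $n=4$.

Suppose $G=0$. Since $y$ is not a scalar, this gives $q^3=-1$ and $y^*=-y$.
So $q^2-q+1=0$, $f=-qy$ and $S=-y/x-q^{-1}$. By (\ref{S}), the eigenvalues
of $y/x$ lie in $\{q,q^3\}$. On the reversed column vector, $y/x$ equals
$q^{-1}$ if $\la_1=\la_2$, and $q^2$ if $\la_1=\la_2+1$. Hence
$\la_1=\la_2+2$. For $n\ge6$ this is row (d).

In both cases, $n=4$ gives $\la=(3,1)$. We have $e\ne2$. Also $e\ne4$, since
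otherwise $y$ would be a scalar by (\ref{parity}). So $D$ is the
three-dimensional Specht module, on which $T_1\ne T_3$. Thus $T_3$ is an
exceptional substitute. Each $T_i-q$ has rank one, so $T_1$ and $T_2$ have a
common $q$-eigenvector. The sign twist of $D$ therefore cannot satisfy
(\ref{fork}). Consequently $T_3$ also has $f=qy^*$, and $S=T_3$ by
(\ref{S}). This is row (b).

\medskip\noindent{\it Step 5: $\deg\pi=3$.}

Here $n\ge4$, and the two polynomials in (\ref{cubic}) are equal. So
$\sigma=y+[2]f$, $[2]yf+f^2$ and $yf^2$ are scalars. The first gives
$[2]\ne0$ and $f=(\sigma-y)/[2]$. Substitute this in the second. Since
$1,y,y^2$ are linearly independent, we find $[2]^2=1$ and $\sigma=0$. As
$f\ne y$, it follows that $[2]=1$, $p\ne2$ and $f=-y$. Thus
\[
q^2-q+1=0,\qquad y^3\text{ is a scalar},\qquad z^2+z+1=0\ \text{ for }z=y/x .
\]
The quadratic relation gives $S^3=-1$, so $S=-S^{-2}=q^{-1}z^{-1}$.

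By (\ref{rank2}), $Tz=z^{-1}T+(q-1)(1+z)=z^{-1}\bar T$. In terms of $S$,
this reads
\begin{equation}\label{quat}
ST+TS=(q-1)(S+T).
\end{equation}

Since $e\ne3$, the algebra $H_3$ is the product of a $2\times2$ matrix
algebra and an algebra in which the two generators coincide. The element
$L_2L_3=q^{-3}(T_1T_2)^3$ equals $1$ in the first factor and $-1$ in the
second. On $D_S$ it acts as $\iota=y^3/(xyw)$, which commutes with $S$,
$T_2$ and $T$. So $S=T_2$ on $\ker(\iota+1)$, while $S$ and $T_2$ have no
common eigenvector in $\ker(\iota-1)$.

Suppose that $v\ne0$ and $Tv=T_2v=T_3v=-v$. On $(1-\iota)v$ both $S$ and $T$
act as $-1$, so this vector is zero by (\ref{quat}). Put $u=Sv$. The vector
$v-q^{-1}u+q^{-2}T_2u$ lies in $\ker(\iota-1)$, and both $S$ and $T_2$ act
on it as $-1$. So it is zero, that is,
\[
T_2u=qu-q^2v .
\]
Since $T_3u=-u$, this gives $T_3T_2u=-T_2u$. Applying
$T_2T_3T_2=T_3T_2T_3$ to $u$ yields $T_2u=-u$. Hence $(1+q)Sv=q^2v$, and $v$
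is a common eigenvector of $S$ and $T_2$. This is a contradiction, and the
column vector shows that $\la_4=0$.

None of $q^{-1}$, $q$, $q^3$ is a root of $z^2+z+1$. These are the values of
$z$ on the reversed column vector when $\la_1=\la_2$, when
$\la_1\ge\la_2+2$, and when $\la_1-1=\la_2=\la_3$, respectively. So
$\la=(m+1,m,l)$ with $l<m$.

If $l\le m-2$, then on that vector
$(Y_1,Y_2,Y_3,Y_4)=(q^m,q^{m-2},q^{m-1},q^{m-3})$ and $f=q^{m-3}$. By
(\ref{res}), $(1,q^{-1},q^{-2},1)$ would be the residue sequence of a
standard tableau. This is false both for $e=6$ and for $e=2$. So $l=m-1$,
and we have row (e).

\medskip\noindent{\it Step 6: existence.}

In row (a), the module $D_S$ is two-dimensional and $H_3$ acts on it through
a commutative algebra, so it is reducible. Row (b) was treated in Step 4. In
row (c), $S$ is a substitute by Lemma~\ref{anti}, and passing to $D_S$
changes the sign of the central element $u_1u_3\cdots u_{n-1}$.

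For rows (d) and (e), first take $F=\mathbb C$ and $q$ a primitive sixth
root of unity. Fix $k\in\{2,3\}$, and consider the partitions $\mu$ with at
most $k$ rows and $\mu_1-\mu_k\le6-k$. Wenzl \cite{We} constructs pairwise
non-isomorphic simple modules $W^\mu$. The restriction of $W^\mu$ is the
direct sum of the $W^\nu$, where $\nu$ runs over the partitions of the same
kind obtained by removing a node. Hence, on $H_{n-1}$,
\begin{align*}
W^{(m+1,m-1)}&\cong W^{(m,m)}\oplus W^{(m+2,m-2)},\\
W^{(m+1,m,m-1)}&\cong W^{(m,m,m)}\oplus W^{(m+2,m-1,m-1)}
 \oplus W^{(m+1,m+1,m-2)} .
\end{align*}
This produces exceptional pairs with $\deg\pi=2$ and $\deg\pi=3$. By Steps 4
and 5, rows (d) and (e) occur over $\mathbb C$.

In these rows $S$ is an element of the Hecke algebra over $\mathbb Z[q]$.
The module $D^\la$ is defined over $\mathbb Q(q)$. Choose a stable
$\mathbb Z[q]$-lattice in it, specialise to a field $F$ allowed in that row,
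and take any composition factor. On this factor $S$ is still a substitute,
with $f=-qy$ in (d) and $f=-y$ in (e). The conditions on $F$ ensure that
$f\ne y$, so the pair is exceptional.

For this $n$ and $q$, Steps 3--5 leave only row (d), its twist, and row (e).
They have $f/y=-q$, $-q^{-1}$ and $-1$ respectively. These values are
distinct unless $q=-1$, in which case only (e) is possible. So we have
obtained the required pair. \eop

\begin{lemma}\label{period}
Let $(D,S)$ be exceptional and $\epsilon=\pm1$. Define operators $S_j$ by
$S_0=T_1$, $S_\epsilon=S$ and {\rm(\ref{dihedral})}. Then the sequence
$(S_j)$ has period $\tau$, and every $S_j$ is a substitute. Moreover $S_j$
is exceptional if and only if $j\equiv\epsilon\pmod\tau$.
\end{lemma}

\Proof In rows (b), (c), (d) and their twists, $S$ commutes with $T=T_1$, so
the period is 2. In row (a) we have $STS=TST$. The same holds in row (e),
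because (\ref{quat}) gives $STS=q(q-1)-q(S+T)$, and symmetrically for $TST$.

The braid relation makes the period 3, and the third term is
$S^\epsilon TS^{-\epsilon}$. This is a conjugate of $T$ by a unit of $E$. In
row (a) we have $S\in E$. In row (e), $S$ is a multiple of $xy\cdot y^{-2}$,
and $xy$ commutes with $T$. So the third term is a substitute that is not
exceptional. \eop

\section{Irreducible restrictions to parabolic subalgebras}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $n\ge3$ and $d\ge1$. Let $M$ be a simple $\hH_n^{(d)}$-module of
dimension greater than one, with lift $L=M\oplus\dots\oplus X_1^{t-1}M$.

{\rm(i)} $M$ is irreducible on $P_0=H_n$ if and only if one of the following
holds.
\begin{itemize}
\item $M$ is the restriction of an evaluation module.
\item There is an exceptional pair $(D,S)$ with $\tau\mid d$ such that $M=D$
as an $H_n$-module, $X_1^d$ acts as a scalar, and $X_1^{-1}T_1X_1$ acts as
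$S$ or as $T_1ST_1^{-1}$.
\end{itemize}
All modules of the second kind exist, for every non-zero value of the
scalar.

{\rm(ii)} $M$ is irreducible on $P_1$ if and only if it is one of the
modules in {\rm(i)} and its restriction to $H_n$ is labelled by a
Jantzen-Seitz partition. Such a module either comes from row {\rm(c)} or is
the restriction of an evaluation module with $X_1$ scalar.

{\rm(iii)} For $2\le k\le n-2$, $M$ is irreducible on $P_k$ if and only if
$M$ is an Ising module, $n-k$ is odd, and $k$ is odd or even according as
$X_1^d$ is or is not a scalar on $M$.

{\rm(iv)} $M$ is irreducible on $P_{n-1}$ if and only if
$\varepsilon(L)=t$, except that Ising modules with $d$ even and $n$ odd are
always reducible.

{\rm(v)} $M$ is reducible on every parabolic subalgebra that omits two of
the generators $T_i$.
\end{theorem}

The only parabolic subalgebras not listed are the $H_k\otimes H_{n-k}$. They
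lie in $P_0$, so they are covered by (i) and Corollary~\ref{typeA} below.
For $d=1$, part (iv) is the known criterion \cite{F2,GV,Gr}. In type $D$ it
is closely related to the branching rule of \cite{Hu}.

\medskip
\Proof (i) Suppose that $M$ is irreducible on $H_n$. Put $y=Y_1$ and
$x=Y_2$. Each $S_j=X_1^{-j}T_1X_1^j$ is a substitute on $M$, and
$q^{-1}S_jxS_j=X_1^{-j}yX_1^j$.

Assume first that neither $S_1$ nor $S_{-1}$ is exceptional. Then
$S_jx=y\bar S_j$ and $xS_j=\bar S_jy$ on $M$ for $j=-1,0,1$. Put
$\Delta_j=S_{j+1}-S_j$. For $j=-1,0$ we get $\Delta_jx=y\Delta_j$ and
$x\Delta_j=\Delta_jy$. In particular $\Delta_0^2$ commutes with $y$.

With $P=S_1S_0$, relation (\ref{dihedral}) reads $S_{j+1}=q^{-1}P\bar S_j$.
So $\Delta_j=q^{-1}P\Delta_{j-1}$, and the quadratic relations give
\[
\Delta_{j+1}+\Delta_{j-1}=(q^{-1}P+qP^{-1})\Delta_j
=([2]-q^{-1}\Delta_0^2)\Delta_j .
\]
By induction $\Delta_jx=y\Delta_j$ for all $j$. Hence $S_jx=y\bar S_j$, that
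is, $X_1^{-j}yX_1^j=y$ on $M$ for all $j$. So $X_1$ commutes with $y$ on
$L$. By Proposition~\ref{eval}, $L$ is an evaluation module. It is
irreducible on $H_n$, so $M=L$.

Assume next that $S=S_\epsilon$ is exceptional for some $\epsilon=\pm1$.
Then $S_1$ is $S$ or $T_1ST_1^{-1}$, and Lemma~\ref{period} applies. The
operator $X_1^d$ on $M$ commutes with $H'$ and conjugates $S_\epsilon$ to
$S_{\epsilon+d}$. So $S_{\epsilon+d}$ is exceptional, and $\tau\mid d$. Then
$S_d=S_0$, so $X_1^d$ commutes with $H_n$ and is a scalar.

Conversely, evaluation modules are irreducible on $H_n$. Given a sequence as
in Lemma~\ref{period}, take $\tau$ copies of $D$, indexed by
$\mathbb Z/\tau$. Let $T_2,\dots,T_{n-1}$ act on each copy as on $D$, and
let $T_1$ act on the $j$th copy as $S_j$. Let $X_1$ map each copy to the
next by $c$ times the identity. By (\ref{dihedral}), this is an
$\hH_n$-module. If $\tau\mid d$, the copy indexed by 0 is the required
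$\hH_n^{(d)}$-module.

\medskip
(ii) The element $X_1^d$ is central in $P_1$. So $M$ is irreducible on $P_1$
if and only if it is irreducible on $H'$. In that case $Y_1$ is a scalar.
Then the two kinds of evaluation module coincide, and only row (c) can
occur.

\medskip
(iii) Suppose that $M=M_1\otimes M_2$ is irreducible on $P_k$. The product
$Y_{k+1}\cdots Y_n$ is central in $P_k$, hence a scalar. Since $T_k$
commutes with $Y_{k+2},\dots,Y_n$, it commutes with $Y_{k+1}$ on $M$.

Write $Y_{k+1}^{-1}=1\otimes B$. The element $Y_k$ commutes with
$T_{k+1},\dots,T_{n-1}$, so $Y_k=A\otimes1$ for some $A$. By (\ref{comm}),
\[
T_k=\frac q{q-1}(A\otimes B-1),\qquad
A^2\otimes B^2-[2]\,A\otimes B+1\otimes1=0 .
\]

If $A$ or $B$ is a scalar, then $T_k$ commutes with $T_{k-1}$ or with
$T_{k+1}$. Then $T_2=T_3$ on $M$. These elements commute with $X_1$, so
$T_2=T_3$ on $L$. Hence all the $T_i$ are equal on $L$ and commute with
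$X_1$, which gives $\dim L=1$. So neither $A$ nor $B$ is a scalar.

The second relation shows that $1,A,A^2$ are linearly dependent, say
$A^2=\alpha A+\beta$. It then gives $\beta B^2=-1$ and $\alpha B^2=[2]B$.
Hence $[2]=0$, that is, $e=4$, and $B$ has two eigenvalues $\pm b$. Let
$v_\pm$ be corresponding eigenvectors. On $M_1\otimes v_\pm$, the involution
$u_k=-qA\otimes B$ acts as $\mp qbA$. By Lemma~\ref{anti}, $u_{k-1}$
anticommutes with $A$, hence with $u_k$.

Therefore $u_2$ and $u_3$ anticommute on $M$, and so on $L$. Thus $M$ is an
Ising module. Both implications now follow from (\ref{parity}).

\medskip
(iv) By the grading, $1,X_n,\dots,X_n^{t-1}$ are linearly independent on
$L$, and $\varepsilon(L)=t$ if and only if $X_n^t$ is a scalar. If $M$ is
irreducible on $P_{n-1}$, then $X_n^t$ is a scalar on $M$, and hence on
$L=\bigoplus_jX_n^jM$. The Ising modules with $d$ even and $n$ odd are
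reducible by (\ref{parity}).

Conversely, let $X_n^t$ be a scalar, and let $N$ be a simple
$\hH_{n-1}$-submodule of $L$. By Theorem~\ref{GV}, $N$ is the image of an
endomorphism $\sum_{j<t}c_jX_n^j$. By the grading, this map is injective on
$M$. So $M$ embeds in $N$ as a $P_{n-1}$-module, and we are done if $N$ is
irreducible on $P_{n-1}$.

Otherwise $N$ is graded by $\mathbb Z/t'$ for some divisor $t'>1$ of $d$.
The element $X_1+\dots+X_{n-1}$ has degree one and acts on $N$ as a scalar,
so it acts as zero. If $t>1$, then likewise $X_1+\dots+X_n=0$ on $L$, and so
$X_n=0$ on $N$. This is absurd. Hence $t=1$, $X_n$ is a scalar $c$, and
$M=L=N$.

By (\ref{comm}), $X_{n-1}^2-[2]cX_{n-1}+c^2=0$. Comparing degrees gives
$t'=2$ and $[2]=0$. The involution defining the grading commutes with
$T_{n-2}$ and anticommutes with $u_{n-1}=-qcX_{n-1}^{-1}$. By
Lemma~\ref{anti}, $M$ is an Ising module. Finally $d$ is even, and $n$ is
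odd because $X_1\cdots X_{n-1}$ acts as a non-zero scalar.

\medskip
(v) Suppose that $M$ is irreducible on a parabolic subalgebra omitting $T_i$
and $T_k$, with $i<k$. Then it is irreducible on $P_i$ and on $P_k$.

If $i$ or $k$ lies between $2$ and $n-2$, then $M$ is an Ising module. But
deleting two generators of $C[a,n-1]$ leaves an algebra whose simple modules
have smaller dimension than $M$.

So $i=1$ and $k=n-1$. Then $X_1^d$ is a scalar and $M$ is irreducible on
$\langle T_2,\dots,T_{n-2}\rangle$. By conjugation, it is irreducible on
$\langle T_3,\dots,T_{n-1}\rangle$. Thus $T_1$ is a scalar, so all the $T_j$
are scalars and $\dim M=1$, a contradiction. \eop

Taking $d=1$ and $X_1=1$ extends the theorem of \cite{F1} to all Young
subalgebras.

\begin{corollary}\label{typeA}
Let $\dim D^\la>1$. Then $D^\la$ is irreducible on a proper Young subalgebra
of $H_n$ in exactly the following cases.

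{\rm(i)} The subalgebra is $H_{n-1}\otimes H_1$ or $H_1\otimes H_{n-1}$, and
$\la$ is a Jantzen-Seitz partition.

{\rm(ii)} The subalgebra is $H_k\otimes H_{n-k}$ with $k$ odd, $e=4$,
$n=2m$, and $\la$ is $(m,m)$ or $(m+1,m-1)$.
\end{corollary}

Comparing parts (i) and (iv) of Theorem~\ref{main} for $d=1$ gives a second
characterisation of the Jantzen-Seitz modules of \cite{F2}.

\begin{corollary}
A simple module of an Ariki-Koike algebra of rank $n$ is irreducible on
$H_n$ if and only if either $X_1$ acts on it as a scalar, or it is
irreducible on the Ariki-Koike subalgebra of rank $n-1$.
\end{corollary}

\begin{example}{\rm
In type $D_n$ the additional generator is $T_1'=X_1T_1X_1$, with $X_1^2=1$.
The simple modules that are irreducible on
$\langle T_1,\dots,T_{n-1}\rangle$ are the $D^\la$ extended in one of three
ways:
\begin{itemize}
\item by $T_1'=T_1$, for any $\la$;
\item by $T_1'=Y_1T_1Y_1^{-1}$, when $Y_1^2$ is a scalar on $D^\la$;
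\item by $T_1'=S$, for $S$ in rows (b), (c), (d) or their twists.
\end{itemize}}
\end{example}

\begin{example}{\rm
Take $n=6$ and $F=\mathbb C$. For $e=4$, the four-dimensional module
$D^{(3,3)}$ restricts to $D^{(2,1)}\otimes D^{(2,1)}$ on $H_3\otimes H_3$.
For $e=6$, rows (d) and (e) correspond to the isomorphisms of $H_5$-modules
\[
D^{(4,2)}\cong D^{(3,3)}\oplus D^{(5,1)},\qquad
D^{(3,2,1)}\cong D^{(2,2,2)}\oplus D^{(4,1,1)}\oplus D^{(3,3)},
\]
with dimensions $9=5+4$ and $16=5+6+5$. The first gives a module of type
$D_6$ that is irreducible on $H_6$. The second gives two such modules of
type $G(3,3,6)$.}
\end{example}

\section{Discussion}

Theorem~\ref{main} settles the parabolic Jantzen-Seitz problem for the
infinite series $G(r,d,n)$ whenever $q\ne0,1$. No restriction is placed on
the characteristic, not even $p\nmid d$. Apart from the Jantzen-Seitz and
evaluation modules and the cases in ranks 3 and 4, irreducible restrictions
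occur only when $q^2+1=0$ or $q^2-q+1=0$.

The parity condition (\ref{parity}) has a simple RSOS interpretation. The
Ising modules are spaces of paths with three allowed heights, as in the
model of \cite{ABF}. Such a path must visit the middle height at every
second step, and the restriction is irreducible exactly when the path is cut
at one of those steps. Corollary~\ref{typeA}(ii) is also parallel to the
basic spin exception for symmetric groups in \cite[Theorem C]{KMT}.

Two cases are not treated here. One is that of the exceptional reflection
groups. The other is $q=1$, which the symmetric group results quoted in the
introduction cover in type $A$. Our proofs divide by $q-1$, so that case
would need a degenerate version of Theorem~\ref{recon}.

\end{document}
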